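\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb R}
\def\X{\mathbb X}
\def\cP{\mathcal P}
\def\one{\mathbf 1}
\def\rt{\mathsf t}
\def\rz{\mathsf z}
\def\rw{\mathsf w}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}

\title{The Regge symmetry, skew isograms, and Sydler's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two spherical tetrahedra related by the Regge symmetry are scissors congruent.
The proof is an elementary construction which works in Euclidean and hyperbolic space as well.
The number of pieces is necessarily unbounded, but in spherical and Euclidean geometry
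it becomes bounded if pieces may also be subtracted.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Delta = A_1A_2B_1B_2$ be a spherical, Euclidean, or compact hyperbolic tetrahedron with edge lengths
\[
x = |A_1B_1|, \quad y = |A_2B_2|, \quad a = |A_1A_2|, \quad b = |A_2B_1|, \quad c = |B_1B_2|, \quad d = |B_2A_1|,
\]
and put $s = \frac{a+b+c+d}2$.
The \emph{Regge symmetry} \cite[Theorem 1.1]{AI} provides a tetrahedron $\bar\Delta$ in the same space
whose corresponding edges have lengths $x$, $y$, $s-a$, $s-b$, $s-c$, $s-d$, and asserts that it has the same volume as $\Delta$.
In this article we strengthen the equality of volumes as follows.

\begin{thm}
\label{thm:Main}
\begin{enumerate}
\item
In each of the three geometries $\Delta$ and $\bar\Delta$ are scissors congruent:
one can cut $\Delta$ into finitely many polyhedra and reassemble them into $\bar\Delta$.
\item
In the spherical and Euclidean cases there are pairs of congruent tetrahedra $T_j$, $T'_j$ such that the indicator functions satisfy
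\begin{equation}
\label{eqn:Stable}
\one_\Delta + \sum_{j=1}^n \one_{T_j} = \one_{\bar\Delta} + \sum_{j=1}^n \one_{T'_j} \quad \text{almost everywhere,}
\end{equation}
and $n$ does not exceed an absolute constant.
\item
In none of the three geometries can the number of pieces in part (1) be bounded independently of $\Delta$.
\end{enumerate}
\end{thm}

The symmetry goes back to Ponzano and Regge \cite{PR}; for its non-Euclidean versions see \cite{TW, AI, Rud}.
Roberts \cite{Rob} deduced the Euclidean case of part (1) from Sydler's theorem \cite{Syd} that volume and Dehn invariant
determine the scissors congruence class, and suggested that there should be a direct construction.
The hyperbolic case is due to Mohanty \cite{Moh}, and Doyle and Leibon \cite{DL} extended it to a larger group acting on generalized tetrahedra.
Both papers depend on ideal polyhedra.
Mohanty closes with two problems: to decide the spherical case, and to find a constructive proof in the Euclidean case.
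They are raised again by Akopyan and Izmestiev \cite{AI}.
Our proof of part (1) solves both.
(A remark after \cite[Theorem 4.1]{KKPR} can be read as including the spherical scissors congruence,
but to our knowledge the papers quoted there do not prove it.)
We do not prove a hyperbolic version of part (2).

We write $\Delta$ as a signed sum of four halves of tetrahedra with a half-turn symmetry.
Such a half can be cut and reglued in a one-parameter family of ways, by exchanging a coordinate between two of its vertices;
this resembles the use of Ivory's lemma in \cite{AI}.
The regluing yields an analog, in any constant curvature, of Sydler's fundamental lemma on orthoschemes \cite{Syd, Jes}.
As a result the class of $\Delta$ depends only on a parameter $k$ and on eight numbers, which the Regge symmetry permutes.
The pattern of eight numbers is familiar from the volume formulas of Cho--Kim and Murakami--Yano \cite{CK, MY} and from \cite{DL, Rud}.

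Besides the existence of $\bar\Delta$, we use Zylev's cancellation theorem, whose proof is elementary and constructive,
and, in the spherical case only, the equality of volumes.

\section{Skew isograms}
\subsection{The scissors congruence group}
Let $\kappa \in \{1, 0, -1\}$ be the curvature.
Accordingly, $(\cs u, \sn u)$ stands for $(\cos u, \sin u)$, $(1,u)$, or $(\cosh u, \sinh u)$.
Our space is
\[
\X = \{(t,z,w) \in \R \times \R \times \R^2 \mid t^2 + \kappa(z^2 + |w|^2) = 1\}, \quad \text{with } t > 0 \text{ if } \kappa \le 0.
\]
A \emph{suspension} is a spherical polyhedron formed by the meridians which join two antipodal points through a polygon in their equatorial sphere.
Let $\cP$ be the group of integer combinations of indicator functions of tetrahedra, considered almost everywhere,
modulo the differences $\one_T - \one_{T'}$ with $T$ congruent to $T'$ and, for $\kappa = 1$, modulo suspensions.
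The class of $T$ is denoted by $[T]$.
Replacing one vertex of a spherical tetrahedron by its antipode negates the class, because the two tetrahedra make up a suspension.

\begin{lem}
\label{lem:Cancel}
If $[\Delta] = [\bar\Delta]$ in $\cP$, then \eqref{eqn:Stable} holds for some $n$, and $\Delta$ and $\bar\Delta$ are scissors congruent.
\end{lem}
\begin{proof}
We first dispose of the suspensions.
The angle bisectors and the perpendiculars from the incenter cut a spherical triangle into three pairs of congruent triangles.
By Girard's argument, two copies of a triangle together with a hemisphere can be rearranged into three lunes.
Hence, modulo congruences, a signed sum of suspensions is a signed sum of dihedral wedges.
In our situation this sum has volume zero.
The volume of a wedge is proportional to its angle, and wedges add as their angles do, so the sum vanishes modulo congruences.
This gives \eqref{eqn:Stable}.
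Note that the number of congruences used here is bounded in terms of the number of suspended triangles.

After cutting along all face planes, \eqref{eqn:Stable} says that the formal disjoint unions of $\Delta$ and of $\bar\Delta$
with $T_1, \ldots, T_n$ are scissors congruent.
Zylev's theorem (\cite{Zyl}, see \cite[Chapter 1]{Sah} for all three geometries) states that a common summand can be cancelled from a scissors congruence.
\end{proof}

Denote by $\la V_0, V_1, V_2, V_3 \ra$ the class of the tetrahedron $V_0V_1V_2V_3$ times the sign of $\det(V_0,V_1,V_2,V_3)$;
it is zero if the determinant vanishes.
Any five points satisfy the \emph{five-term relation}
\[
\sum_{i=0}^4 (-1)^i \la V_0, \ldots, \widehat{V_i}, \ldots, V_4 \ra = 0.
\]
Indeed, the corresponding sum of indicator functions vanishes, unless the five vectors span $\R^4$ and have a linear dependence with non-negative coefficients.
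In that case it is, up to sign, the indicator of their convex cone, which contains a line and so defines a suspension.

\subsection{Isograms and their labels}
Fix a number $k > 0$, with $k \le 1$ in the spherical case, and put $\nu = 1 - \kappa k^2 \ge 0$.
The \emph{label} of $\ell \in \R$ is
\[
\lambda(\ell) = \frac1\nu \log\left(1 + \frac{\nu}{k^2} \sn^2 \ell\right).
\]
Here and below, formulas for $\nu = 0$ are understood as limits.
The labels fill the interval $I = [0, \Lambda]$, $\Lambda = \lambda(\frac{\pi}2)$, if $\kappa = 1$.
Otherwise they fill $I = [0, \infty)$, and we put $\Lambda = \infty$.
In this section and the next, the letters $a, b, c, x, y$ do not refer to the edges of $\Delta$.

The line $w = 0$ is called the \emph{axis}; it contains the point $O = (1,0,0)$.
The half-turn about the axis sends $V = (t,z,w)$ to $V^* = (t,z,-w)$.
A point at distance $\ell$ from the axis has $|w| = \sn\ell$ and $(t,z) = \cs\ell \cdot (\cs\zeta, \sn\zeta)$,
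where $\zeta$ is the position of its projection to the axis.
We say that $V_1$, $V_2$ form a \emph{$k$-pair} if
\begin{equation}
\label{eqn:Pair}
w_1 \wedge w_2 = k\mu, \quad \text{where } \mu = z_1t_2 - z_2t_1
\end{equation}
and $\wedge$ is the determinant in $\R^2$.
This condition is symmetric in $V_1$, $V_2$ and invariant under translations along the axis.
The pair is \emph{flat} if $\mu = 0$.
The quadrilateral $V_1V_2V_1^*V_2^*$ has equal opposite sides; it is a skew isogram in the sense of Bennett \cite{Ben}.
(The trigonometry of its convex hull on the sphere is studied in \cite{KMP}.)
Let $\ell_i$ be the distance from $V_i$ to the axis, and let $P, Q = \frac12(|V_1V_2^*| \pm |V_1V_2|)$.
The \emph{labels} $(p,q;b_1,b_2)$ and the \emph{class} of the pair are defined by
\begin{gather*}
\{p,q\} = \{\lambda(P), \lambda(Q)\}, \quad p \ge q, \quad b_i = \lambda(\ell_i),\\
S(V_1,V_2) = \la O, V_1, V_2, V_1^* \ra + \la O, V_2, V_1, V_2^* \ra.
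\end{gather*}

\begin{lem}
\label{lem:Labels}
Four elements of $I$ are the labels of a $k$-pair if and only if $p + q = b_1 + b_2$ and $q \le b_i \le p$.
The class of the pair depends only on its labels.
The pair is flat if and only if $\{b_1,b_2\} = \{p,q\}$, and then its class is zero.
\end{lem}
\begin{proof}
The distance formula gives
\begin{equation}
\label{eqn:Dot}
\sn P \sn Q = \sn^2 \tfrac12 |V_1V_2^*| - \sn^2 \tfrac12 |V_1V_2| = w_1 \cdot w_2.
\end{equation}
It also gives $\cs P \cs Q = t_1t_2 + \kappa z_1z_2$, whence $\cs^2 P \cs^2 Q = \cs^2\ell_1 \cs^2\ell_2 - \kappa\mu^2$.
Therefore
\begin{equation}
\label{eqn:SumProd}
\sn^2 P \sn^2 Q = \sn^2\ell_1 \sn^2\ell_2 - k^2\mu^2, \qquad \sn^2 P + \sn^2 Q = \sn^2\ell_1 + \sn^2\ell_2 + \nu\mu^2;
\end{equation}
for $\kappa = 0$ the second equation follows from Pythagoras' theorem.
Eliminating $\mu$ we get $p + q = b_1 + b_2$.
Equations \eqref{eqn:SumProd} amount to the polynomial identity
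\[
(X - \sn^2 P)(X - \sn^2 Q) = (X - \sn^2\ell_1)(X - \sn^2\ell_2) - \mu^2(\nu X + k^2).
\]
Substituting $X = \sn^2\ell_i$ yields the inequalities and the criterion of flatness.
Conversely, for labels as in the lemma, \eqref{eqn:SumProd} has a solution $\mu \ge 0$.
It satisfies $k\mu \le \sn\ell_1 \sn\ell_2$ and, on the sphere, $\mu \le \cs\ell_1 \cs\ell_2$.
Thus $\zeta_1 - \zeta_2$ and the angle between $w_1$ and $w_2$ can be chosen so that \eqref{eqn:Pair} holds.

Next, $O$ can be replaced in the definition of the class by any point $O'$ of the axis.
Indeed, by the five-term relation the class changes, up to sign, by
\[
\la O,O',V_1,V_2 \ra + \la O,O',V_2,V_1 \ra + \la O,O',V_2,V_1^* \ra + \la O,O',V_1,V_2^* \ra,
\]
where the first two terms cancel, and so do the last two by the half-turn.
We have $\det(O,V_1,V_2,V_1^*) = 2kz_1\mu$, and similarly for the second term, so flat pairs have class zero.
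For a non-flat pair, the projections $M_i$ of $V_i$ to the axis are defined.
Translating $M_2$ to $O$ we get $z_2 = 0$ and $z_1\mu > 0$, so that
\begin{equation}
\label{eqn:Half}
S(V_1,V_2) = [M_2V_1V_2V_1^*].
\end{equation}
This is one half of the tetrahedron $V_1V_2V_1^*V_2^*$.
The labels determine $\ell_1$, $\ell_2$, $|\mu|$, hence also $\sn|M_1M_2|$ and the sine of the angle between $w_1$ and $w_2$.
These data determine the tetrahedron in \eqref{eqn:Half} up to congruence,
except that on the sphere $|M_1M_2|$ may be changed to $\pi - |M_1M_2|$.
That change replaces $M_2$ and $V_2$ by their antipodes and so preserves the class.
\end{proof}

From now on we also write $S(p,q;b_1,b_2)$ for the class; it is symmetric in $b_1$, $b_2$. Put
\[
U(b_1,b_2) = S(b_1+b_2, 0; b_1, b_2) \quad \text{for } b_1, b_2, b_1 + b_2 \in I.
\]
Then $U(b_1,b_2) = U(b_2,b_1)$ and $U(b,0) = 0$.
By \eqref{eqn:Dot}, $q = 0$ means that $w_1 \perp w_2$, so $U$ is the class of two copies of the orthoscheme $V_1M_1M_2V_2$.

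\subsection{Regluing}
For a point $V$ at distance $\ell$ from the axis put $b = \lambda(\ell)$, $r = \lambda(|OV|)$, and call $h = r - b \ge 0$ the \emph{height} of $V$.
The \emph{reduced coordinates} of $V = (t,z,w)$ are
\[
(\rt, \rz, \rw) = \exp(-\nu r/2) \cdot (t,\, z/k,\, w/k).
\]
Let $e(x) = (1 - \exp(-\nu x))/\nu$.
From $\sn^2\ell = k^2 \exp(\nu b)\, e(b)$ and $e(h+b) = e(h) + \exp(-\nu h)\, e(b)$ one obtains
\begin{equation}
\label{eqn:Reduced}
\rt^2 + \rz^2 + |\rw|^2 = 1, \qquad \rt^2 = 1 - e(r), \qquad \rz^2 = e(h), \qquad |\rw|^2 = \exp(-\nu h)\, e(b).
\end{equation}
Conversely, every unit vector with $1 - \rt^2 \in e(I)$, and with $\rt > 0$ if $\kappa \le 0$, comes from a point of $\X$.
Condition \eqref{eqn:Pair} turns into $\rw_1 \wedge \rw_2 = \rz_1\rt_2 - \rz_2\rt_1$.

\begin{lem}
\label{lem:Reglue}
Let a $k$-pair have labels $(p,q;b_1,b_2)$ and heights $h_1, h_2 < \Lambda$.
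Assume that
\[
\tilde b_1 = b_1 + h_1 - h_2 \quad \text{and} \quad \tilde b_2 = b_2 + h_2 - h_1
\]
are non-negative. Then $(p,q;\tilde b_1,\tilde b_2)$ are the labels of a $k$-pair, and
\[
S(p,q;b_1,b_2) - U(h_1,b_1) - U(h_2,b_2) = S(p,q;\tilde b_1,\tilde b_2) - U(h_2,\tilde b_1) - U(h_1,\tilde b_2).
\]
\end{lem}

Both sides turn out to be signed sums of the same four tetrahedra. We postpone the verification to Section \ref{sec:Reglue}.

\section{Sydler's lemma in constant curvature}
\begin{thm}
\label{thm:Sydler}
For all $h, b, h' \ge 0$ with $h + b + h' \in I$ the element
\[
Y(h,b,h') = U(h,b) + U(h+b,h') - U(b,h') - U(h,b+h')
\]
of $\cP$ is zero.
\end{thm}

For $\kappa = 0$ this is the double of Sydler's fundamental lemma \cite{Syd, Jes}.
The statement is trivial if one of the arguments vanishes.
Note also the formal identities $Y(h,b,h') = -Y(h',b,h)$ and
\begin{equation}
\label{eqn:Pentagon}
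Y(a + h, b, h') - Y(h,b,h') = Y(a, h+b, h') - Y(a, h, b+h') + Y(a,h,b).
\end{equation}

\subsection{From squares to rectangles}
All rectangles below have sides parallel to the coordinate axes.
The \emph{increment} of a function over a rectangle is the alternating sum of its values at the four corners.

\begin{lem}
\label{lem:Squares}
Let $\Phi$ be a function on $R = [-u_0,u_0] \times [-u'_0,u'_0]$ with values in an abelian group.
Assume that $\Phi(-u,u') = \Phi(u,u')$ and that the increment of $\Phi$ over every square in $R$ vanishes.
Then so does the increment over every rectangle in $R$.
The number of squares needed for one rectangle is bounded in terms of the aspect ratio of $R$.
\end{lem}
\begin{proof}
Let $4\epsilon = \min(u_0,u'_0)$ and $0 < a,b,c \le \epsilon$.
Denote by $D_a$ and $D'_a$ the forward differences with step $a$ in the first and in the second variable.
Applied to $\Phi$, they satisfy $D_aD'_a = 0$.
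Expanding $D_{a+b}D'_{a+b} = 0$ by means of $D_{a+b} = D_a + D_b + D_aD_b$ we get $D_aD'_b = -D_bD'_a$. Hence
\[
D_aD_cD'_b = -D_aD_bD'_c = D_cD_bD'_a = -D_aD_cD'_b, \qquad D_aD_c^2D'_b = -D_aD_bD_cD'_c = 0.
\]
Since $D_{2c} = 2D_c + D_c^2$, it follows that $D_{2c}D_aD'_b = 0$.
At a point $(u,u')$ this computation stays within $[u,u+4\epsilon] \times [u',u'+4\epsilon]$, so it is valid in the lower left quarter of $R$.
Thus an $a \times b$ rectangle in this quarter keeps its increment as it is moved to the right, in steps of at most $2\epsilon$,
until it is symmetric about the line $u = 0$. There the increment is zero.
The other quarters are treated by reflection, and an arbitrary rectangle by subdivision.
\end{proof}

Let us say that $h_0 > 0$ is \emph{small for} $b$ if
\begin{equation}
\label{eqn:Small}
h_0 \le b/4 \quad \text{and} \quad 2\sqrt{e(h_0)(1 - e(b/2))} \le \exp(-\nu h_0)\, e(b/2).
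\end{equation}
Such numbers exist for every $b > 0$, and the property persists when $h_0$ decreases or $b$ increases.

\begin{lem}
\label{lem:Small}
If $C = h + b + h' < \Lambda$ and $h \le h_0$, where $h_0$ is small for $b$, then $Y(h,b,h') = 0$.
\end{lem}
\begin{proof}
Write $C = \lambda(L)$ with $\cs L > 0$ and introduce the following functions of a real variable $\xi$:
\[
\eta = \frac1\nu \log(1 + \nu\xi^2), \qquad f = \sqrt{1 + \nu\xi^2}, \qquad g = \sqrt{\cs^2 L + \xi^2}, \qquad u = \int_0^\xi \frac{d\xi}{fg}.
\]
Primed letters denote the same functions of a second variable $\xi'$.
Let $R$ be the rectangle in the $(u,u')$-plane given by $\eta \le h_0$, $\eta' \le \max(h',h_0)$.
On $R$ we have $\beta := C - \eta - \eta' \ge b/2$. Put
\[
\Phi(u,u') = U(\eta,\beta) - U(\eta',\beta).
\]
This function is even in $u$, and its increment over the rectangle $u, u' \ge 0$, $\eta \le h$, $\eta' \le h'$ is $Y(h,b,h')$.
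By Lemma \ref{lem:Squares} it remains to show that the increments over squares vanish.

With $(u,u') \in R$ associate a point $V$, defined up to rotation about the axis, by
\[
\rt = \exp(-\nu C/2)\, g', \qquad \rz = \xi/f.
\]
We have $\rz^2 = e(\eta)$.
Besides, $e(C - \eta') = f'^2 e(C) - \xi'^2$ and $1 - e(C) = \exp(-\nu C) \cs^2 L$ imply $\rt^2 = 1 - e(C - \eta')$.
So $V$ has height $\eta$, and its distance $\ell$ from the axis has label $\beta$.
Exchanging $\xi$ and $\xi'$ we get a point $V'$ of height $\eta'$ at the same distance from the axis.
Let $\zeta$ and $\zeta'$ be the positions of the projections of $V$ and $V'$ to the axis.

We claim that $\zeta - \zeta'$ depends only on $u - u'$.
The ordinary coordinates of $V$ are
\[
(t,z) = \exp(\nu\beta/2) \cdot \bigl(\exp(-\nu C/2)\, fg',\; k\xi\bigr).
\]
Let the dot denote $\partial_u + \partial_{u'}$.
Then $\dot\xi = fg$, $\dot f = \nu\xi g$, $\dot g' = \xi'f'$, and therefore
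\[
\cs^2\ell \cdot \dot\zeta = t\dot z - z\dot t = k \exp(\nu\beta - \nu C/2)\, (gg' - \xi\xi'ff').
\]
The right hand side is symmetric in $\xi$ and $\xi'$. Thus $\dot\zeta = \dot\zeta'$, as claimed.

Now let $(u_1,u'_1)$ and $(u_2,u'_2)$ be opposite corners of a square in $R$, with $u_1 - u'_1 = u_2 - u'_2$.
By \eqref{eqn:Reduced} and \eqref{eqn:Small} we have $|\rz_1\rt_2 - \rz_2\rt_1| \le |\rw_1||\rw_2|$,
so the associated points $V_1$, $V_2$ can be rotated to form a $k$-pair.
By the claim, $V'_1$, $V'_2$ can be chosen as a translate of this pair along the axis.
The two pairs have the same labels $(p,q;\beta_1,\beta_2)$.
Apply Lemma \ref{lem:Reglue} to each of them.
For the first pair $\tilde b_1 = C - \eta_2 - \eta'_1$ and $\tilde b_2 = C - \eta_1 - \eta'_2$; these are the values of $\beta$ at the other two corners.
For the second pair we get the same numbers in the opposite order.
On subtracting the two identities all terms $S$ cancel, and what remains is
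\[
\Phi(u_1,u'_1) + \Phi(u_2,u'_2) = \Phi(u_2,u'_1) + \Phi(u_1,u'_2). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sydler} for $h + b + h' < \Lambda$]
Choose $h_0$ small for $b$, and $a_0$ small for $h_0$.
Lemma \ref{lem:Small} covers the case $h \le h_0$.
It also shows that the right hand side of \eqref{eqn:Pentagon} vanishes whenever $h \ge h_0$, $a \le a_0$, and $a + h + b + h' < \Lambda$.
So the first argument can be raised from $h_0$ to the required value in steps of at most $a_0$.
\end{proof}

\subsection{Sums of labels}
For $I' = [0,\Lambda)$ or $I' = I$, let $Z(I')$ be the group of formal integer combinations $\sum n_i (x_i)$ of elements of $I'$
such that $\sum n_ix_i = 0$; the symbol $(0)$ is set equal to zero.
The following is a version for intervals of a standard fact on symmetric cocycles, which plays a similar role in \cite{Jes}.

\begin{lem}
\label{lem:Psi}
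If $Y$ vanishes on all triples with sum in $I'$, then there is a unique homomorphism $\Psi \colon Z(I') \to \cP$ such that
$\Psi\bigl((x) + (y) - (x+y)\bigr) = U(x,y)$.
\end{lem}
\begin{proof}
Modulo the elements $(x) + (y) - (x+y)$ we have $(x) \equiv n(x/n)$, and for large $n$ the resulting terms can be added up inside $I'$.
Hence these elements generate $Z(I')$.
We have to show that a relation $\sum_{j=1}^n \pm \bigl((x_j) + (y_j) - (x_j+y_j)\bigr) = 0$ implies $\sum \pm U(x_j,y_j) = 0$.

For a list with sum in $I'$ put $U(a_1, \ldots, a_m) = \sum_{i \ge 2} U(a_1 + \cdots + a_{i-1}, a_i)$.
Since $Y = 0$, this does not depend on the order of the list.
Consequently, merging several entries into their sum subtracts the value of $U$ on these entries.

Suppose first that $\sum (x_j + y_j) \in I'$.
Form a list from $x_j$, $y_j$ for the terms with the plus sign and $x_j + y_j$ for those with the minus sign.
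Form a second list by the opposite rule.
The values of $U$ on these lists differ by $\sum \pm U(x_j,y_j)$.
But by the relation the lists agree up to order and zeros.
The general case reduces to this one if we divide all numbers by $n$, because
\[
U(x,y) = nU(x/n,y/n) - U_n(x) - U_n(y) + U_n(x+y), \quad \text{where } U_n(x) = U(x/n, \ldots, x/n).
\]
To see this, merge in two ways the list consisting of $n$ copies of $x/n$ and $n$ copies of $y/n$.
\end{proof}

Put $r_i = h_i + b_i$ in Lemma \ref{lem:Reglue}. If $r_1, r_2 \in I'$, then its conclusion takes the form
\begin{equation}
\label{eqn:Step}
S(p,q;b_1,b_2) - S(p,q;\tilde b_1,\tilde b_2) = \Psi\bigl((b_1) + (b_2) - (\tilde b_1) - (\tilde b_2)\bigr), \qquad \tilde b_1 = b_2 + r_1 - r_2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Sydler} for $h + b + h' = \Lambda$]
Here $\kappa = 1$, and $\Psi$ is already available on $Z([0,\Lambda))$.
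Take a $k$-pair with labels $(\Lambda, 0; b_1, b_2)$, $b_i > 0$.
From $\cs P \cs Q = 0$ we get $|M_1M_2| = \frac{\pi}2$.
Translate the pair so that $O$ runs through the open segment $M_1M_2$.
Then $r_1, r_2 < \Lambda$, and $\tilde b_1$ tends to $0$ at one end and to $\Lambda$ at the other.
By continuity and \eqref{eqn:Step},
\[
U(b_1,b_2) - U(\tilde b_1,\tilde b_2) = \Psi\bigl((b_1) + (b_2) - (\tilde b_1) - (\tilde b_2)\bigr)
\]
for any two splittings of $\Lambda$ into positive parts.
For the splittings $(h+b) + h'$ and $h + (b+h')$ the right hand side equals $U(b,h') - U(h,b)$, as required.
\end{proof}

Thus $\Psi$ is defined on all of $Z(I)$.

\subsection{The class of an isogram}
\begin{thm}
\label{thm:Isogram}
The class of every $k$-pair is given by $S(p,q;b_1,b_2) = \Psi\bigl((b_1) + (b_2) - (p) - (q)\bigr)$.
\end{thm}
\begin{proof}
This is clear for flat pairs and for $q = 0$.
Fix $p > q > 0$ and call the difference of the two sides, as a function of $b_1 \in [q,p]$, the defect.
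By \eqref{eqn:Step} it takes the same value at $b_1$ and at $\tilde b_1$.

Take a flat pair with $b_1 = p$, $b_2 = q$, $\zeta_1 = \zeta_2 = \zeta$, and let $\zeta$ grow from $0$.
Initially $\tilde b_1 = q + r_1 - r_2$ equals $p$.
On the sphere $r_1 - r_2 \to 0$ as $\zeta \to \frac{\pi}2$, and in Euclidean space $r_1 - r_2 \to 0$ as $\zeta \to \infty$.
So for $\kappa \ge 0$ the number $\tilde b_1$ takes all values in $(q,p]$, and a single regluing proves the theorem.

In hyperbolic space, \eqref{eqn:Reduced} gives
\[
e(h) = \frac{\sinh^2\zeta}{k^2\cosh^2\zeta + \sinh^2\zeta + \tanh^2\ell}.
\]
Hence our flat pair has $h_1 < h_2$ for $\zeta > 0$, so $\tilde b_1$ covers a left neighborhood of $p$, and the defect vanishes there.
For a non-flat pair, $h_1 - h_2$ is negative when $O = M_1$ and positive when $O = M_2$.
So under translations $\tilde b_1$ covers a neighborhood of $b_1$.
The defect is therefore locally constant on $(q,p)$, and hence zero.
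\end{proof}

\section{Scissors congruence}
We return to the tetrahedron $\Delta$ and its edge lengths.
Orient the skew lines $A_1A_2$ and $B_1B_2$ from $A_1$ to $A_2$ and from $B_1$ to $B_2$, and join them by a shortest segment, of length $2\rho$.
Let $O$ be its midpoint, and let the axis bisect the angle $2\omega \in (0,\pi)$ between the directions of the two lines transported to $O$.
In suitable coordinates the lines have the arclength parametrizations $X(u)$ and $X(v)^*$, where
\[
X(u) = \bigl(\cs\rho \cs u,\; \cos\omega \sn u,\; w(u)\bigr), \qquad w(u) = (\sn\rho \cs u,\; -\sin\omega \sn u).
\]
Any two points of the line $X$ form a $k$-pair with
\[
k = \frac{\sn\rho}{\cs\rho} \tan\omega.
\]
On the sphere one has
\begin{equation}
\label{eqn:Sphere}
\cos|X(u)X(v)^*| = \cos 2\rho \cos u \cos v + \cos 2\omega \sin u \sin v.
\end{equation}
As our segment is a shortest one, $\cos 2\rho \ge -\cos 2\omega$.
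This means that $k \le 1$, so the previous sections apply.

Write $A_i = X(u_i)$ and $B_j = X(v_j)^*$ with $u_2 - u_1 = a$ and $v_2 - v_1 = c$.
Put $\tau_0 = \frac14(u_1 + u_2 - v_1 - v_2)$ and consider the multisets
\[
\Sigma_+ = \left\{ \frac{c-a}4 \pm \frac{x}2,\ \frac{a-c}4 \pm \frac{y}2 \right\}, \qquad
\Sigma_- = \left\{ \frac{a+c}4 \pm \frac{b}2,\ -\frac{a+c}4 \pm \frac{d}2 \right\}.
\]
The numbers $\frac12(u_i - v_j \pm |A_iB_j|)$ with $i = j$ form $\tau_0 + \Sigma_+$, and those with $i \ne j$ form $\tau_0 + \Sigma_-$.

\begin{thm}
\label{thm:Eight}
In the group $\cP$ one has
\[
[\Delta] = \Psi\Bigl( \sum_{\sigma \in \Sigma_+} \bigl(\lambda(\tau_0 + \sigma)\bigr) - \sum_{\sigma \in \Sigma_-} \bigl(\lambda(\tau_0 + \sigma)\bigr) \Bigr).
\]
\end{thm}
\begin{proof}
Applying the half-turn to the first summand in the definition of the class we get
\[
S_{ij} := S(A_i, B_j^*) = \la O, A_i^*, B_j, A_i \ra + \la O, B_j^*, A_i, B_j \ra.
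\]
The points $A_i^*, B_1, B_2$ are collinear, and so are $B_j^*, A_1, A_2$. Hence by the five-term relation
\begin{align*}
\la O, A_i^*, B_2, A_i \ra - \la O, A_i^*, B_1, A_i \ra &= \la O, A_i, B_1, B_2 \ra,\\
\la O, B_j^*, A_2, B_j \ra - \la O, B_j^*, A_1, B_j \ra &= \la O, A_1, A_2, B_j \ra.
\end{align*}
One more five-term relation gives $\sum (-1)^{i+j} S_{ij} = \la A_1, A_2, B_1, B_2 \ra$.
The determinant of these four points is $-4 \sn a \sn c \sn\rho \cs\rho \sin\omega \cos\omega < 0$. Thus
\[
[\Delta] = S_{12} + S_{21} - S_{11} - S_{22}.
\]
Now apply Theorem \ref{thm:Isogram}.
The label of the distance from each vertex to the axis occurs twice, with opposite signs.
The labels $p$, $q$ of the pair $A_i$, $B_j^*$ are $\lambda\bigl(\frac12(u_i - v_j \pm |A_iB_j|)\bigr)$,
because $\lambda$ is even and, on the sphere, $\pi$-periodic.
\end{proof}

The numbers $k$ and $\tau_0$ can be read off from $\Sigma_\pm$.
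The function that does this is a counterpart of the quadratic polynomial in the Murakami--Yano formula, compare \cite{MY, DL, Rud}.

\begin{lem}
\label{lem:Quadratic}
The function $F(\tau) = \prod_{\sigma \in \Sigma_+} \sn(\tau + \sigma) - \prod_{\sigma \in \Sigma_-} \sn(\tau + \sigma)$ satisfies
\[
F(\tau_0 + \tau) = \sn a \sn c \cs^2\rho \cos^2\omega \cdot (k^2 + \nu\sn^2\tau).
\]
\end{lem}
\begin{proof}
Let $\ell = |X(u)X(v)^*|$. By \eqref{eqn:Dot} and the identity $\sn(\alpha+\beta)\sn(\alpha-\beta) = \sn^2\alpha - \sn^2\beta$,
\[
\sn\left(\tau + \tfrac{u-v+\ell}2\right) \sn\left(\tau + \tfrac{u-v-\ell}2\right) = \sn\tau \sn(\tau + u - v) - w(u) \cdot w(v).
\]
This is the value at $(\cs u, \sn u)$ and $(\cs v, \sn v)$ of the bilinear form with the matrix
\[
G = \begin{pmatrix} \sn^2\tau - \sn^2\rho & -\sn\tau \cs\tau \\ \sn\tau \cs\tau & \kappa\sn^2\tau - \sin^2\omega \end{pmatrix}.
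\]
The number $F(\tau_0 + \tau)$ is the $2 \times 2$ determinant of its values for $(u,v) = (u_i,v_j)$, so it equals $\sn a \sn c \det G$. Finally,
\[
\det G = \sn^2\rho \sin^2\omega + (\cos^2\omega - \kappa\sn^2\rho)\sn^2\tau = \cs^2\rho \cos^2\omega \cdot (k^2 + \nu\sn^2\tau). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}, part (1)]
Exchange the names $A_i$ and $B_i$ in $\bar\Delta$. Its edge lengths become
\[
x, \quad y, \quad \bar a = s - c, \quad \bar b = s - d, \quad \bar c = s - a, \quad \bar d = s - b.
\]
Since $\bar a - \bar c = a - c$, the multiset $\Sigma_+$ is the same for $\Delta$ and $\bar\Delta$. So is $\Sigma_-$, because
\begin{align*}
\bar a + \bar c + 2\bar b &= a + c + 2b, & \bar a + \bar c - 2\bar b &= -a - c + 2d,\\
-\bar a - \bar c - 2\bar d &= -a - c - 2d, & -\bar a - \bar c + 2\bar d &= a + c - 2b.
\end{align*}
Hence the two tetrahedra have the same function $F$.
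By Lemma \ref{lem:Quadratic}, $F$ determines $\nu/k^2 = k^{-2} - \kappa$, so they have the same $k$, $\lambda$, and $\Psi$.

If $\nu > 0$, then $\tau_0$ is the point of minimum of $F$, which is unique (on the sphere, unique modulo the period $\pi$ of $\lambda$).
If $\nu = 0$, then $\kappa = k = 1$, and the right hand side of \eqref{eqn:Sphere} is $\cos 2\rho \cos(u+v)$.
In this case $X(u)X(-u)^*$ is a shortest segment for every $u$, and choosing it instead of the original one replaces $\tau_0$ by $\tau_0 - u$.
So in either case we may assume that $\tau_0$ is the same for both tetrahedra.
Theorem \ref{thm:Eight} gives $[\Delta] = [\bar\Delta]$, and Lemma \ref{lem:Cancel} completes the proof.
\end{proof}

\section{The number of pieces}
\begin{proof}[Proof of Theorem \ref{thm:Main}, part (2)]
Let $\kappa \ge 0$, so that $0 \le \nu \le 1$ and $\Lambda \ge 1$.
Represent the classes $S$ and $U$ by the tetrahedra \eqref{eqn:Half}, or by zero for flat pairs.
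Call an identity in $\cP$ \emph{bounded} if its two sides differ by a number of terms $\one_T - \one_{T'}$ and of suspended triangles
which is bounded independently of $k$ and of the labels.
By the proof of Lemma \ref{lem:Cancel} it suffices to show that the identity $[\Delta] = [\bar\Delta]$ is bounded.

The five-term relation and the identities of Lemmas \ref{lem:Labels} and \ref{lem:Reglue} are bounded.
Theorem \ref{thm:Isogram} took a single regluing, and so did the case $h + b + h' = \Lambda$ of Theorem \ref{thm:Sydler}.
Lemma \ref{lem:Psi} was applied only to elements and relations with a bounded number of terms,
for which its proof needs a bounded number of relations $Y = 0$.
It remains to show that $Y(h,b,h') = 0$ is bounded for $h + b + h' < \Lambda$.

\emph{Step 1. The relation is bounded if $b \ge \frac18$ and $\min(h,h') \le 2b$.}
For $\gamma > 0$ put $\delta(\gamma) = \frac1{12}(1 - \exp(-\gamma/2))^2$.
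If $\gamma \le b < \Lambda$, then $h_0 = \delta(\gamma) b$ is small for $b$.
This follows from the inequalities
\[
1 - \exp(-x) \le e(x) \le x, \qquad 1 - e(x) \le \exp(-\nu x), \qquad b\exp(-\nu b/4) \le 3;
\]
the last one holds for all $b$ if $\nu \ge \frac12$, and otherwise $b < \Lambda < 2\log 2$.
In the proof of Lemma \ref{lem:Small} we have $\kappa k^2\xi^2 \le 1$, hence $\xi^2 \le fg \le 1 + \xi^2$.
If $\xi_0 > 0$ corresponds to $\eta = h_0$, then $\xi_0^2 \ge h_0 \ge \gamma\delta(\gamma)$,
and the aspect ratio of $R$ is at most $1 + (\xi_0 \arctan \xi_0)^{-1}$.
By Lemma \ref{lem:Squares}, for every fixed $\gamma$ the relation is bounded in the range $b \ge \gamma$, $h \le \delta(\gamma)b$.

By antisymmetry we may assume $h \le 2b$.
Repeat the induction in the proof of Theorem \ref{thm:Sydler} with $h_0 = \delta(\frac18) b$ and $a_0 = \delta(\gamma) h_0$, where $\gamma = \frac18\delta(\frac18)$.
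It has a bounded number of steps, and each of them is bounded by what was just shown.

\emph{Step 2. The remaining triples.}
Let $0 < x \le y \le z$ be the three arguments.
Up to sign they give three elements $Y$, related by $Y(y,x,z) = Y(x,y,z) - Y(x,z,y)$, so it suffices to treat two of them.
If $y \ge \frac18$, then Step 1 does this.

Let $y < \frac18 \le z$. Step 1 applies to $Y(x,z,y)$, and we turn to $Y(z,y,x)$.
Take the flat pair with labels $(x+y, 0; x+y, 0)$.
As in the proof of Theorem \ref{thm:Isogram}, it can be translated so that $\tilde b_1 = x$, $\tilde b_2 = y$, and $r_1, r_2 < \Lambda$.
Its heights are then $h_1$ and $h_2 = h_1 + y$, and Lemma \ref{lem:Reglue} says precisely that $Y(h_1,y,x) = 0$.
By \eqref{eqn:Reduced}, flatness implies
\[
e(h_1)\bigl(1 - e(h_1+y)\bigr) = e(h_1+y)\bigl(1 - e(h_1+x+y)\bigr),
\]
that is, $e(h_1+y) = e(y)/e(x+y)$.
This is at least $\frac12$ because $e$ is concave.
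Thus $h_1 + y \ge \frac12$ and $h_1 > \frac18$.
Apply \eqref{eqn:Pentagon} with $(a,h,b,h') = (|z - h_1|, \min(z,h_1), y, x)$.
Step 1 covers all three terms on the right, so $Y(z,y,x) = Y(h_1,y,x) = 0$ is bounded.

Finally, let all three arguments be less than $\frac18$.
Then \eqref{eqn:Pentagon} with $a = \frac18$ expresses $Y$ through four triples already treated, whose sums are less than $\frac12 < \Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}, part (3)]
Let $x = y = a = c = d = 1$ and $b = \epsilon \to 0$.
Then $\Delta$ is spanned by two equilateral triangles meeting at an angle of order $\epsilon$.
It lies within $O(\epsilon)$ of a plane, and its volume is of exact order $\epsilon$.
The faces of $\bar\Delta$ adjacent to the $x$-edge have sides
$1, \frac{1+\epsilon}2, \frac{3-\epsilon}2$ and $1, \frac{1+\epsilon}2, \frac{1+\epsilon}2$.
Each of them is $\epsilon$ away from equality in the triangle inequality, so $\bar\Delta$ lies within $O(\sqrt\epsilon)$ of a segment of bounded length.

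Consider the projective model centered at a vertex of $\bar\Delta$.
It distorts lengths near $\bar\Delta$ by a bounded factor, and all plane sections of $\bar\Delta$ in it have area $O(\sqrt\epsilon)$.
Hence any congruent copy of $\Delta$ meets $\bar\Delta$ in a set of volume $O(\epsilon^{3/2})$.
This bounds the volume of each piece, so the number of pieces is at least a constant times $\epsilon^{-1/2}$.
\end{proof}

\section{Proof of Lemma~\ref{lem:Reglue}}
\label{sec:Reglue}
In this section $(t,z,w)$ denotes the reduced coordinates, and a positive multiple of a vector represents the same point.
The passage to reduced coordinates preserves the signs of determinants.
The isometries fixing $O$ act as orthogonal transformations of the \emph{spatial part} $(z,w)$.

Put $J = w_1 \cdot w_2$. Since $w_1 \wedge w_2 = z_1t_2 - z_2t_1$ and $|w_i|^2 = 1 - t_i^2 - z_i^2$, we have
\[
J^2 = |w_1|^2|w_2|^2 - (z_1t_2 - z_2t_1)^2 = 1 - t_1^2 - t_2^2 - z_1^2 - z_2^2 + (t_1t_2 + z_1z_2)^2.
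\]
The right hand side does not change when $z_1$ and $z_2$ are exchanged.
Moreover, $1 - t_1^2 - z_2^2 = e(r_1) - e(h_2) \ge 0$ because $\tilde b_1 \ge 0$, and similarly $1 - t_2^2 - z_1^2 \ge 0$.
Therefore there are unit vectors
\[
\tilde V_1 = (t_1, z_2, \tilde w_1), \quad \tilde V_2 = (t_2, z_1, \tilde w_2) \quad \text{with} \quad
\tilde w_1 \cdot \tilde w_2 = J, \quad \tilde w_1 \wedge \tilde w_2 = z_2t_2 - z_1t_1.
\]
They form a $k$-pair with heights $h_2$, $h_1$.
The $t$-coordinates and the scalar products $z_1z_2 \pm J$ of the spatial parts are as before,
so $|\tilde V_1 \tilde V_2| = |V_1V_2|$ and $|\tilde V_1 \tilde V_2^*| = |V_1V_2^*|$.
Thus the new pair has the labels $(p,q;\tilde b_1,\tilde b_2)$.

The points $V_1$, $V_1^*$, $V_2$ lie in the plane $\Pi$ given by $t_1z + w_1 \wedge w = z_1t$.
Let $w^\perp$ denote $w$ rotated by $\frac{\pi}2$, and put
\[
N_i = (1 - z_i^2,\; z_it_i,\; z_iw_i^\perp).
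\]
Here $z_i^2 < 1$ because $h_i < \Lambda$.
After normalization $N_i$ has the $t$-coordinate $\sqrt{1 - z_i^2} \ge |t_i|$, so it is a point of $\X$, and $\lambda(|ON_i|) = h_i$ by \eqref{eqn:Reduced}.
The point $N_1$ is the foot of the perpendicular from $O$ to $\Pi$, and its spatial part $n_1$ satisfies
\begin{equation}
\label{eqn:Gram}
n_1 \cdot (z,w) = z_1^2\, t \quad \text{for all } (t,z,w) \in \Pi.
\end{equation}
By the five-term relation,
\begin{equation}
\label{eqn:Three}
\la O, V_1, V_2, V_1^* \ra = \la O, N_1, V_1, V_2 \ra + \la O, N_1, V_2, V_1^* \ra + \la O, N_1, V_1^*, V_1 \ra.
\end{equation}
Using $w^\perp \wedge w' = -w \cdot w'$ one computes the three determinants on the right:
\begin{align*}
\det(O,N_1,V_1,V_2) &= z_1\bigl(t_1\, w_1 \wedge w_2 + z_1J - z_2|w_1|^2\bigr) = z_1^2(t_1t_2 + z_1z_2 + J) - z_1z_2,\\
\det(O,N_1,V_2,V_1^*) &= z_1\bigl(t_1\, w_1 \wedge w_2 - z_1J - z_2|w_1|^2\bigr) = z_1^2(t_1t_2 + z_1z_2 - J) - z_1z_2,\\
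\det(O,N_1,V_1^*,V_1) &= 2z_1^2|w_1|^2.
\end{align*}

Let us show that the last term of \eqref{eqn:Three} is $U(h_1,b_1)$.
If $z_1 = 0$ or $w_1 = 0$, both are zero.
Otherwise the determinant is positive.
The segments $ON_1$ and $V_1M_1$ are perpendicular to the line $N_1M_1$, and $V_1M_1$ is perpendicular to the plane $ON_1M_1$.
So, with $N_1M_1$ as the axis and a suitable orientation of the space, $V_1$ and $O$ form a $k'$-pair for some $k' > 0$,
with $Q = 0$ and $P = |OV_1|$, and its tetrahedron \eqref{eqn:Half} is $N_1V_1OV_1^*$.
Equations \eqref{eqn:SumProd}, which hold for every positive value of the parameter, give
\[
\sn^2|OV_1| = \sn^2|ON_1| + \sn^2\ell_1 + (k'^{-2} - \kappa)\sn^2|ON_1| \sn^2\ell_1.
\]
The equality $r_1 = h_1 + b_1$ is the same equation with $k$ in place of $k'$.
Hence $k' = k$, and the class is $U(h_1,b_1)$.

The same applies with the indices exchanged. Thus $S(V_1,V_2) - U(h_1,b_1) - U(h_2,b_2)$ equals
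\[
\la O, N_1, V_1, V_2 \ra + \la O, N_1, V_2, V_1^* \ra + \la O, N_2, V_2, V_1 \ra + \la O, N_2, V_1, V_2^* \ra.
\]
Likewise $S(\tilde V_1,\tilde V_2) - U(h_2,\tilde b_1) - U(h_1,\tilde b_2)$ equals
\[
\la O, \tilde N_2, \tilde V_2, \tilde V_1 \ra + \la O, \tilde N_2, \tilde V_1, \tilde V_2^* \ra
+ \la O, \tilde N_1, \tilde V_1, \tilde V_2 \ra + \la O, \tilde N_1, \tilde V_2, \tilde V_1^* \ra.
\]
These sums agree term by term.
Indeed, in corresponding terms match the two feet with each other, and match the remaining vertices according to their indices.
Recall that $\tilde V_2$ has the $z$-coordinate $z_1$, and $\tilde V_1$ has $z_2$.
So matched vertices have equal $t$-coordinates, and by \eqref{eqn:Gram} their spatial parts have equal Gram matrices.
Hence the tetrahedra are congruent.
By the formulas above their determinants are equal, so they enter with equal signs. \qed

\end{document}
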